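\documentclass[aip]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}

\begin{document}
\title{Multiplicity-free quantum doubles in cold atom superfluids and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anyons of a planar system with a finite residual symmetry group $G$ are described by the quantum double $\D(G)$. An analytical formula for their Clebsch--Gordan coefficients has been derived in the context of spinor Bose--Einstein condensates, assuming that no fusion channel occurs more than once. This assumption is known to hold for dihedral and dicyclic groups, and it has been asked which other groups satisfy it. Here we answer that question for all groups with cyclic centre, and hence for all finite groups with a faithful irreducible representation, in any dimension. The double is multiplicity free precisely when $G$ is a product of commuting subgroups with independent commutator subgroups, each of which has an abelian subgroup of index two or a commutator subgroup of order at most two. For an arbitrary finite group we prove that a multiplicity-free double forces the squares in $G$ to commute, and we determine $G$ modulo its largest normal $2$-subgroup. Both necessary conditions follow from the fusion of pure fluxons alone. We also write down Clebsch--Gordan coefficients valid for any multiplicity, and apply the results to condensates of arbitrary spin.
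\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Quantum matter confined to a plane can host anyons, whose exchange acts on a degenerate space of states by a unitary matrix. That space is labelled by the possible outcomes of fusing the particles, and it serves as the memory of a topological quantum computer \cite{kitaev,nayak}. A large family of anyon models arises when a gauge symmetry is broken to a finite group $G$. The excitations are then fluxons, chargeons and dyons, organised by the quantum double $\D(G)$ \cite{bais,dpr,propitius}.

Spinor Bose--Einstein condensates (BECs) have phases with non-abelian vortices \cite{semenoff,kawaguchi,mawson}, and G\'enetay Johansen, Vale and Simula \cite{source} have worked out the associated quantum doubles. They derived an equation for the Clebsch--Gordan coefficients, from which braid matrices follow, and solved it for fusion channels that occur only once. They identified repeated channels as an obstacle and proposed small groups, such as the quaternion group \cite{factor}, as a way around it. This leaves the range of validity of their solution undetermined. The same question was raised by Li \cite{li}, who asked which finite groups have a multiplicity-free double and proved that the dihedral and dicyclic groups do. We know of no earlier converse of the kind given below.

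More is known when only chargeons are considered, since their fusion is the tensor product of ordinary representations. This subject goes back to Wigner's simply reducible groups \cite{wigner}, which Kazarin and Chankov showed to be soluble \cite{kazarin} as part of their study of multiplicity-free tensor squares. Ganguly \emph{et al.} \cite{ganguly} treated generalised dihedral groups and extraspecial $2$-groups among other families; see also Ref.~\cite{squares}. Chargeons do not decide the matter, however. The group $S_4$ is simply reducible, but its double has multiplicities.

In this work we approach the problem from the side of the fluxons. Section~\ref{sec:fusion} recalls how fusion channels are counted and gives the Clebsch--Gordan coefficients without any restriction on multiplicities. Section~\ref{sec:main} contains the new results: a structure theorem for all finite groups, and a complete classification when the centre meets the commutator subgroup in a cyclic group. Section~\ref{sec:bec} returns to spinor BECs. The proofs are given in the appendices.

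\section{Quantum double anyons and their fusion}\label{sec:fusion}

\subsection{The general picture}

Throughout, $G$ is a finite group with centre $Z(G)$ and commutator subgroup $G'$. We write $C(x)$ for the centraliser of $x$ and $x\sim y$ for conjugacy, and we set $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The subgroup generated by all squares is denoted by $G^2$, and it contains $G'$.

An anyon $a$ has a flux class ${\rm CC}_a$ and a Hilbert space $V_a=\bigoplus_{x\in{\rm CC}_a}V_a^x$. An element $g$ maps $V_a^x$ unitarily onto $V_a^{gxg^{-1}}$, and $C(x)$ acts irreducibly on $V_a^x$. This representation is the charge, and $a$ is a \emph{pure fluxon} if it is trivial.

To count the channels $a\otimes b\to c$, fix $w\in{\rm CC}_c$. The group $C(w)$ acts by conjugation on the pairs $(x,y)\in{\rm CC}_a\times{\rm CC}_b$ with $xy=w$, and the stabiliser of a pair is $H_{xy}=C(x)\cap C(y)$. Taking one pair from each orbit gives the known formula \cite{goff,li}
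\begin{equation}\label{fusion}
N_{ab}^c=\sum_{\text{orbits }(x,y)}\dim{\rm Hom}_{H_{xy}}\big(V_c^w,\,V_a^x\otimes V_b^y\big).
\end{equation}
We call $\D(G)$ \emph{multiplicity free} if $N_{ab}^c\le1$ for all $a,b,c$.

\subsection{Clebsch--Gordan coefficients with multiplicities}

For each term in Eq.~\eqref{fusion}, choose a basis $\iota_n$ of the Hom space with ${\rm Tr}(\iota_m^\dagger\iota_n)=\delta_{mn}$. Define
\begin{equation}\label{CG}
U_{xy,n}\ket{\psi}=\sqrt{\frac{\dim V_c^w}{|C(w):H_{xy}|}}\ \sum_{g\in C(w)/H_{xy}}g\,\iota_n\,g^{-1}\ket{\psi},\qquad\ket{\psi}\in V_c^w,
\end{equation}
and extend this map to $V_c$ by requiring that it commute with $G$. As verified in Appendix~\ref{app:CG}, these maps are isometries onto mutually orthogonal subspaces that span all copies of $c$ in $a\otimes b$. Their matrix elements are therefore Clebsch--Gordan coefficients, with the orbit and $n$ as multiplicity labels. This orbit method is not new \cite{kbm,krovi}. We record it because it removes the restriction made in Ref.~\cite{source} and shows where multiplicities come from.

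\subsection{Binary tetrahedral fluxons -- a simple example}\label{sec:example}

Regard the binary tetrahedral group $T^*$ as a group of unit quaternions, and let $a=b=c$ be the pure fluxon with class $\{\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Four pairs have product $\mathbf k$, and they form two orbits under $C(\mathbf k)=\langle\mathbf k\rangle$. Thus $N_{aa}^a=2$, and Eq.~\eqref{CG} gives
\begin{equation}
U_1\ket{\mathbf k}=\frac{\ket{\mathbf i,\mathbf j}+\ket{-\mathbf i,-\mathbf j}}{\sqrt2},\qquad
U_2\ket{\mathbf k}=\frac{\ket{\mathbf j,-\mathbf i}+\ket{-\mathbf j,\mathbf i}}{\sqrt2}.
\end{equation}
The exchange $\ket{x,y}\mapsto\ket{xyx^{-1},x}$ swaps these two states. Even with the fusion outcome fixed, it acts as a Pauli $X$ matrix rather than as a phase.

\section{Multiplicity-free quantum doubles}\label{sec:main}

\subsection{From fusion rules to flux rigidity}

For three pure fluxons every term in Eq.~\eqref{fusion} equals one. The absence of multiplicities among pure fluxons is therefore the following condition.
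\begin{itemize}
\item[(R)] If $x'\sim x$, $y'\sim y$ and $x'y'\sim xy$, then $(x',y')=(x^k,y^k)$ for some $k\in G$.
\end{itemize}
We call such a group \emph{rigid}. The word is borrowed from inverse Galois theory \cite{serre}, although here the pairs need not generate $G$. The whole double is multiplicity free exactly when (R) holds and each term in Eq.~\eqref{fusion} is at most one. After dualising the third anyon, the second requirement reads as follows.
\begin{itemize}
\item[(M)] If $xyw=1$ and $\alpha,\beta,\gamma$ are irreducible representations of $C(x),C(y),C(w)$, then the $H_{xy}$-invariant subspace of $\alpha\otimes\beta\otimes\gamma$ has dimension at most one.
\end{itemize}

Rigidity can be restated in terms of flux metamorphosis. Let $K_x=\{[x,g]:g\in G\}$ be the set of factors $c$ for which conjugation can turn the flux $x$ into $xc$. Then (R) is equivalent to
\begin{equation}\label{star}
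c\in K_x\cap K_w\quad\Longrightarrow\quad x^k=xc\ \text{ and }\ w^k=wc\ \text{ for a single }k\in G.
\end{equation}
Indeed, the pairs $(x,w^{-1})$ and $(xc,(wc)^{-1})$ have conjugate entries and the same product, so (R) implies Eq.~\eqref{star}. Conversely, in (R) we may assume $x'y'=xy$, and then $c=x^{-1}x'$ lies in $K_x\cap K_{y^{-1}}$. We shall often use the fact that the element $k$ in Eq.~\eqref{star} \emph{centralises} $xw^{-1}$.

\subsection{Two basic families}

Call a finite group \emph{basic} if it has an abelian subgroup of index two, or if its commutator subgroup has order at most two. The first kind includes the dihedral, dicyclic and semidihedral groups. The second includes the abelian groups and the multi-qubit Pauli groups. Call $G$ \emph{standard} if it has basic subgroups $G_0,\dots,G_r$ such that
\begin{equation}\label{standard}
G=G_0G_1\cdots G_r,\qquad[G_i,G_j]=1\quad(i\ne j),\qquad G'=G_0'\times\cdots\times G_r'.
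\end{equation}
Such a group is isoclinic, in the sense of Hall \cite{hall}, to the direct product of the $G_i$.

\result{Theorem 1}{The quantum double of every standard group is multiplicity free.}

The proof is given in Appendix~\ref{app:suff}. The two families of Ref.~\cite{li} are special cases.

\subsection{The classification}

The main work lies in the converse. Let $O_2(G)$ be the largest normal $2$-subgroup of $G$. For an abelian group $M$, let ${\rm Dih}(M)=M\rtimes\mathbb Z_2$ be the generalised dihedral group, in which $\mathbb Z_2$ acts by inversion.

\result{Theorem 2}{Let $G$ be any finite group with no fusion multiplicities among its pure fluxons. Then $G^2$ is abelian, and $G=M\rtimes P$ with $M$ abelian of odd order and $P$ a $2$-group. Moreover,
\[
G/O_2(G)\cong M_0\times{\rm Dih}(M_1)\times\cdots\times{\rm Dih}(M_s)
\]
for some decomposition $M=M_0\times\cdots\times M_s$ with $s\ge0$.}

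\result{Theorem 3}{Let $G$ be a finite group for which $Z(G)\cap G'$ is cyclic. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\D(G)$ is multiplicity free;
\item[(ii)] $N_{ab}^c\le1$ for all pure fluxons $a,b,c$;
\item[(iii)] $G$ is standard.
\end{itemize}}

Theorem 2 is proved in Appendices~\ref{app:sol} and \ref{app:odd}, and Theorem 3 in Appendix~\ref{app:class}. The classification of finite simple groups enters once, to show that a rigid group is soluble.

The hypothesis of Theorem 3 holds whenever the centre is cyclic or trivial. By Schur's lemma it therefore covers every finite irreducible subgroup of ${\rm U}(d)$, for every $d$. For all these groups, a multiplicity anywhere in the spectrum implies one among pure fluxons.

\subsection{A note on the centre}\label{sec:centre}

Some hypothesis is needed for (ii) to imply (i). Let $G$ be the group of order $64$ generated by three involutions $x_1,x_2,x_3$, subject only to their commutators being central. Then $G/Z(G)=\mathbb F_2^3$ and $G'=Z(G)=\Lambda^2\mathbb F_2^3$, with $[x,g]=\bar x\wedge\bar g$.

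If $1\ne c\in K_x\cap K_w$, then either $\bar x=\bar w$, in which case any $k$ with $[x,k]=c$ satisfies Eq.~\eqref{star}, or $c=\bar x\wedge\bar w$, in which case $k=xw$ does. Hence $G$ is rigid. However, setting $x_1=1$ maps $G$ onto the dihedral group of order eight. The two-dimensional irreducible representation of that quotient is scalar on $C(x_1)=\langle x_1\rangle Z(G)$, so (M) fails for the triple $(1,x_1,x_1)$.

\section{Vortex anyons in spinor BECs}\label{sec:bec}

Following Ref.~\cite{source}, we describe a phase with discrete residual symmetry by a finite subgroup $G$ of ${\rm U}(1)\times{\rm SU}(2)$. The spin of the atoms is arbitrary. Since $Z(G)\cap G'$ is a finite abelian subgroup of ${\rm SU}(2)$, it is cyclic and Theorem 3 applies. The map from $G$ to its rotation group in ${\rm SO}(3)$ has central kernel.

\subsection{Cyclic and dihedral rotation groups}

The preimage of a cyclic rotation group is abelian. Hence, if the rotation group is cyclic or dihedral, $G$ has an abelian subgroup of index at most two. All these phases have multiplicity-free doubles, however the rotations are tied to the condensate phase. They include the biaxial nematic and quaternionic phases of spin 2, in agreement with Ref.~\cite{li}.

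\subsection{Tetrahedral, octahedral and icosahedral rotation groups}

In these rotation groups the squares generate $A_4$, $A_4$ and $A_5$, respectively. By Theorem 2, each such phase has multiplicities already among its pure fluxons. Section~\ref{sec:example} exhibits one for the tetrahedral phase of spin 2.

Equation~\eqref{CG} is nevertheless easy to evaluate in these phases, because every non-central flux has an abelian centraliser. If none of the three fluxes is central, each $\iota_n$ is a phase and all non-zero coefficients have modulus $|C(w):H_{xy}|^{-1/2}$. If exactly one is central, the $\iota_n$ are found by diagonalising an abelian centraliser in one representation of $G$. If all three are central, they are the ordinary coupling coefficients of $G$.

\section{Discussion}

We have determined when the multiplicity-free assumption of Ref.~\cite{source} holds, for every finite residual group of a spinor condensate and, more generally, whenever $Z(G)\cap G'$ is cyclic. The order of the group is not the deciding factor. The assumption fails for $A_4$, which has twelve elements, and it holds for standard groups of any size.

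The results also bear on computation. Mochon showed that anyons of non-soluble groups are universal \cite{mochon1}, and that soluble non-nilpotent groups suffice when suitable fusion measurements are available \cite{mochon2}. By Theorem 2, the first route always involves multiplicities. The second can avoid them, and among spinor phases it does so exactly when the rotation group is dihedral of order $2n$ with $n$ not a power of two.

We have not settled Li's question for all finite groups. When $Z(G)\cap G'$ is not cyclic, Theorem 1 gives a sufficient condition and Theorem 2 a necessary one, and the gap between them concerns the subgroup $O_2(G)$. We conjecture that (i) and (iii) are always equivalent. The example in Section~\ref{sec:centre} shows that a proof would have to use the charges as well as the fluxes.

\begin{appendix}

\section{Appendix A}
\subsection{Derivation of the Clebsch--Gordan coefficients}\label{app:CG}

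An intertwiner $V_c\to V_a\otimes V_b$ is a linear map that commutes with $G$ and preserves the total flux. Since $G$ permutes the fibres of $V_c$ transitively, it amounts to a $C(w)$-equivariant map
\[
V_c^w\longrightarrow\bigoplus_{xy=w}V_a^x\otimes V_b^y .
\]
Such a map is determined by its components at one pair from each orbit, and these components are arbitrary $H_{xy}$-equivariant maps. This proves Eq.~\eqref{fusion} and shows that the maps in Eq.~\eqref{CG} form a basis of the intertwiners.

Different orbits, and different cosets $gH_{xy}$ within one orbit, give orthogonal flux sectors. For a single orbit, $U_{xy,m}^\dagger U_{xy,n}$ is a scalar by Schur's lemma, and its trace on $V_c^w$ is $\dim V_c^w\,{\rm Tr}(\iota_m^\dagger\iota_n)$. The scalar is therefore $\delta_{mn}$.

\section{Appendix B}
\subsection{Standard groups have multiplicity-free doubles}\label{app:suff}

We verify Eq.~\eqref{star} and (M). Both are trivial for abelian groups, and Eq.~\eqref{star} is trivial for $c=1$. Note that (M) is invariant under cyclic permutations of $x,y,w$.

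\subsubsection{An abelian subgroup of index two}

Let $G$ be non-abelian with an abelian subgroup $A$ of index two, and let $t\notin A$. For $x\in A$ we have $K_x=\{1,[x,t]\}$, and $[x,k]=[x,t]$ for every $k\notin A$. For $x\notin A$ we have $K_x=\{[x,a]:a\in A\}$, where $[x,a]=[t,a]$ does not depend on $x$. This proves Eq.~\eqref{star} when $x$ and $w$ lie in the same coset of $A$. If $x\in A$, $w\notin A$ and $1\ne c=[w,a]\in K_x$, take $k=wa$.

For (M), observe that the centraliser of a non-central element $y$ is $A$ or $\langle y\rangle Z(G)$, and so is abelian. An irreducible representation of $G$ is either one-dimensional or induced from a character $\mu\ne\mu^t$ of $A$. There are three cases.

If none of $x,y,w$ is central, then $\alpha,\beta,\gamma$ are all one-dimensional.

If only $x$ is central, then $\beta$ and $\gamma$ are one-dimensional, and it suffices that $\alpha$ restrict to $C(y)$ without multiplicities. This holds because a two-dimensional $\alpha$ is not scalar on $A$, nor on any element outside $A$.

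If all three are central, then by Schur's lemma we may assume that $\alpha,\beta,\gamma$ are induced from $\mu_1,\mu_2,\mu_3$. The invariants are counted by the pairs $(g,h)\in\{1,t\}^2$ with $\mu_1\mu_2^g\mu_3^h=1$. Two distinct solutions would have to differ in both entries, which would give $\mu_1=\mu_1^t$. So there is at most one.

\subsubsection{A commutator subgroup of order two}

Let $G'=\{1,z\}$, so that $z$ is central. If $z\in K_x\cap K_w$, any $k$ outside $C(x)\cup C(w)$ satisfies Eq.~\eqref{star}. Such a $k$ exists because no group is the union of two proper subgroups.

In (M), a representation on which $z$ acts trivially is one-dimensional. Invariants require $z$ to act trivially on the triple product. We may therefore assume that $\gamma$ is one-dimensional and that $z$ acts as $-1$ in $\alpha$ and $\beta$. The subgroup $H=H_{xy}$ has index at most two in $C(x)$ and in $C(y)$. Hence each of $\alpha|_H$ and $\beta|_H$ is irreducible or a sum of two distinct irreducibles. Two independent invariants would force both to be reducible, with
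\begin{equation}\label{iso}
\alpha|_H\cong(\beta\otimes\gamma)^*|_H .
\end{equation}
If $x$ and $y$ do not commute, then $C(x)=\langle x\rangle H$ and $x$ is scalar in $\alpha$, so $\alpha|_H$ is irreducible. If they commute, then $x\in H$. An element of $C(y)\setminus H$, which exists when $\beta|_H$ is reducible, conjugates $x$ to $xz$. Thus $x$ is not scalar in $\beta$ although it is scalar in $\alpha$, contradicting Eq.~\eqref{iso}.

\subsubsection{Products}

Both conditions pass to direct products. If $G$ satisfies Eq.~\eqref{standard}, the multiplication map $G_0\times\cdots\times G_r\to G$ is a surjective homomorphism that is injective on the commutator subgroup. Equalities between commutators therefore lift, and Eq.~\eqref{star} passes to $G$. For the same reason, the preimage of a centraliser is the centraliser of any lift. Pulling back $\alpha,\beta,\gamma$ then shows that (M) passes to $G$. This proves Theorem 1.

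\section{Appendix C}
\subsection{Rigid groups are soluble}\label{app:sol}

From here on $G$ is rigid. We use the Frattini argument and the usual facts on coprime action \cite{gorenstein}. We also use that a maximal abelian normal subgroup of a $p$-group, and the Fitting subgroup of a soluble group, contain their own centralisers. Finally, if an elementary abelian $2$-group acts on an abelian group of odd order, the latter is the direct product of \emph{eigenspaces} on which each element acts as $\pm1$.

\subsubsection{First consequences of rigidity}

\begin{itemize}
\item[(a)] \emph{$K_x\cap K_{x^2}=\{1\}$ for every $x$.} The element $k$ in Eq.~\eqref{star} centralises $x\cdot x^{-2}$, so $c=1$.

\item[(b)] \emph{If $x$ normalises an abelian subgroup $B$, then $x^2$ centralises $B$.} For $b\in B$ we have $[x^2,b]=[x,bb^x]$, and (a) applies.

\item[(c)] \emph{Any two conjugate elements $x,y$ are interchanged by some conjugation.} Apply (R) to $(x,y)$ and $(y,x)$. This property passes to quotients of $G$.

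\item[(d)] \emph{Every maximal abelian normal subgroup of a $p$-subgroup $T$ contains $T^2$.} This follows from (b). In particular $T^2$ is abelian, and $T$ is abelian if $p$ is odd.

\item[(e)] \emph{In every section $X/Y$ of $G$, statement (b) holds for abelian subgroups of odd order.} Let $x\in X$ normalise such a subgroup $B/Y$, and let $T$ be a Sylow $p$-subgroup of $B$ for an odd prime $p$. Some $xb$ with $b\in B$ normalises $T$, so $(xb)^2$ centralises $T$ by (b) and (d). Since $b$ acts trivially on $B/Y$, the element $x^2$ centralises the Sylow subgroup $TY/Y$.
\end{itemize}

\subsubsection{Excluding simple groups}

Suppose that $G$ is not soluble. Then some quotient of $G$ has a minimal normal subgroup that is a product of copies of a non-abelian simple group $S$. By (e), $G$ involves none of the Frobenius groups $5{:}4$, $3^2{:}4$, $7{:}3$, $11{:}5$ and $19{:}9$. We go through the finite simple groups \cite{atlas,wilson}.

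\begin{itemize}
\item The groups $A_n$ with $n\ge6$ contain $3^2{:}4$.
\item Among the sporadic groups, those of order divisible by $11$ contain $11{:}5$. Of the others, $J_3$ contains $19{:}9$, while $J_2$, $He$, $Ru$ and $Th$ contain $7{:}3$.
\item For Lie type in odd characteristic $p$, the Sylow $p$-subgroup is abelian only for ${\rm PSL}_2(q)$. Its normaliser induces on it a cyclic group of order $(q-1)/2$. By (d) and (e), only ${\rm PSL}_2(5)\cong{\rm PSL}_2(4)\cong A_5$ remains.
\item In characteristic two, the groups of Lie rank at least two, including the Tits group, involve $A_6$ or ${\rm PSL}_3(2)\supset7{:}3$. The Suzuki groups contain $5{:}4$. In ${\rm PSU}_3(q)$ with $q\ge4$, an element of order three acts non-trivially on a cyclic subgroup of odd order $(q^2-q+1)/\gcd(3,q+1)$, contrary to (e).
\end{itemize}

Hence $S={\rm PSL}_2(q)={\rm PGL}_2(q)$ with $q=2^n\ge4$. Let $\zeta$ generate $\mathbb F_q^\times$, and consider the conjugate elements
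\[
x:u\mapsto\zeta u,\qquad y:u\mapsto\zeta^{-1}(u+1)+1
\]
in one copy of $S$. An element interchanging them, which exists by (c), normalises that copy and so acts as an element of ${\rm P\Gamma L}_2(q)$. It exchanges the fixed point sets $\{0,\infty\}$ and $\{1,\infty\}$, and therefore has the form $u\mapsto\rho u^{2^j}+\tau$ with $0\le j<n$. Comparing slopes gives $\zeta^{2^j}=\zeta^{-1}$, so $2^n-1$ divides $2^j+1$. This forces $n=2$ and $j=1$. But then $G$ involves ${\rm P\Gamma L}_2(4)\cong S_5\supset5{:}4$, a contradiction. Thus $G$ is soluble.

\section{Appendix D}
\subsection{The elements of odd order}\label{app:odd}

Let $L$ be the normal subgroup generated by the elements of odd order, so that $G/L$ is a $2$-group. The key step towards Theorem 2 is to show that \emph{$L$ centralises $O_2(G)$}. Suppose that it does not, and let $Q$ be minimal among the normal $2$-subgroups of $G$ not centralised by $L$.

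\subsubsection{Structure of a minimal counterexample}

Put $Z_0=C_Q(L)$. Every normal subgroup of $G$ properly contained in $Q$ lies in $Z_0$. If $[Q,L]$ were proper, each element of odd order would centralise both $[Q,L]$ and $Q/[Q,L]$, and hence $Q$. So $Q=[Q,L]\le L$, and $Z_0$ is central in $Q$. The quotient $V=Q/Z_0$ is a non-trivial irreducible $\mathbb F_2G$-module.

By (b), $Q$ is not abelian. The commutator is a bilinear map $V\times V\to Q'$, so $Q'$ is elementary abelian. The $2$-group $G/L$ fixes a non-zero linear functional on $Q'$. Composing the two maps gives a non-zero $G$-invariant alternating form $\omega$ on $V$, which is non-degenerate by irreducibility.

Let bars denote images in $\bar G=G/C_G(V)$. Irreducibility gives $O_2(\bar G)=1$, so the Fitting subgroup $F\ne1$ of $\bar G$ has odd order. It is abelian by (d) and contains all squares by (e). Thus $\bar G=F\rtimes E$, where the image $E$ of a Sylow $2$-subgroup $P$ of $G$ is elementary abelian and acts faithfully on $F$. Any element $f\ne1$ of an eigenspace of $E$ in $F$ generates a normal subgroup of $\bar G$, so
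\begin{equation}\label{nofix}
C_V(f)=0.
\end{equation}

We claim that $|E|\le2$. Extend scalars to an algebraic closure of $\mathbb F_2$ and decompose $V$ into weight spaces of $F$. Every $e\ne1$ in $E$ inverts some $f$ as above, and every weight is non-trivial on $f$ by Eq.~\eqref{nofix}. Hence $E$ permutes the weight spaces freely, and
\[
\dim[V,E]=\Big(1-\frac1{|E|}\Big)\dim V .
\]
On the other hand, $[Q,P]\le P^2$ is abelian by (d). So $[V,E]$ is isotropic for $\omega$ and has at most half the dimension of $V$. The claim follows.

Next, let $f$ be as in Eq.~\eqref{nofix} and let $v\ne0$. By (c), some element of $\bar G$ interchanges $v$ and $vf$. That element cannot commute with $f$, since this would give $vf^2=v$. Hence no such $f$ is central in $\bar G$, and
\begin{equation}\label{dih}
\bar G={\rm Dih}(F).
\end{equation}

\subsubsection{The contradiction}

Let $T$ be a Sylow $p$-subgroup of $G$ for a prime $p$ dividing $|F|$. Its image is normal in $\bar G$, so $N=N_G(T)$ maps onto $\bar G$ by the Frattini argument. By (b) and (d), $N$ acts on the abelian group $T$ through an elementary abelian $2$-group. Choose $x$ in an eigenspace of this action with $\bar x\ne1$. Then Eq.~\eqref{nofix} holds for $\bar x$. The subgroup $Q_1=[Q,x]$ is normalised by $N$ and maps onto $V$. It has two further properties.
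\begin{itemize}
\item[(1)] \emph{$Q_1\cap Z_0$ has exponent at most two.} By coprime action $Q_1=[Q_1,x]$, so $x$ has no non-trivial fixed points on $Q_1/Q_1'$. Hence $Q_1\cap Z_0\le Q_1'\le Q'$.
\item[(2)] \emph{If $u$ centralises $V$ and $x$, then $u$ centralises $Q_1$.} The map $q\mapsto[q,u]$ is an $x$-equivariant homomorphism $Q\to Z_0$. Since $x$ acts trivially on $Z_0$, this map is trivial on $[Q,x]$.
\end{itemize}

If $\omega(v,v\bar x)=0$ for all $v$, polarisation and non-degeneracy would give $\bar x=\bar x^{-1}$. So there is an $i\in Q_1$ with
\[
z=[i,i^x]\ne1,
\]
and $z$ is an involution in $Z_0$. By (c), some $t\in N$ interchanges the images of $i$ and $i^x$ in $V$. As before, $\bar t$ does not commute with $\bar x$, so it is an involution by Eq.~\eqref{dih}. Thus $t$ inverts $x$, and $t^2$ centralises $Q_1$ by (2).

Put $j=i^t$, so that $j^t=i$. This element differs from $i^x$ by a factor in $Q_1\cap Z_0$. Hence $[i,j]=z$, and (1) gives $j^2=(i^2)^x=i^2$. The element $h=i^{-1}j$ therefore satisfies $h^2=z$ and $h^t=h^{-1}$, so that $[t,h]=z$. Since $z^x=z$, we conclude that
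\[
z\in K_t\cap K_{t^x}.
\]
Equation~\eqref{star} now supplies an element $k$ with $t^k=tz$ that centralises $t(t^x)^{-1}=x^2$, and hence $x$. Its image $\bar k$ commutes with both $\bar x$ and $\bar t$, so $\bar k=1$ by Eq.~\eqref{dih}. By (2), $k$ centralises $i$.

Finally, let $y=ti$, so that $y^2=t^2ji$. Then
\[
y^k=yz,\qquad(y^2)^i=y^2z .
\]
This contradicts (a). Hence $L$ centralises $O_2(G)$.

\subsubsection{Proof of Theorem 2}

By (b) and (d), $L$ also centralises the odd part of the Fitting subgroup of $G$. It therefore lies in the Fitting subgroup, and so is abelian of odd order. Writing $M=L$, we obtain $G=M\rtimes P$. The group $P^2$ is abelian and centralises $M$, so $G^2=M\times P^2$ is abelian.

Decompose $M$ into the eigenspaces
\[
M_\lambda=\{a\in M:\ a^g=a^{\lambda(g)}\text{ for all }g\in G\},\qquad\lambda\in{\rm Hom}(G,\{\pm1\}).
\]
Write $M_0$ for the eigenspace of the trivial character, and let $\Lambda$ be the set of non-trivial $\lambda$ with $M_\lambda\ne1$.

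We claim that $\Lambda$ is independent over $\mathbb F_2$. Otherwise take a shortest relation $\lambda_1\cdots\lambda_s=1$, where necessarily $s\ge3$, and choose $1\ne a_i\in M_{\lambda_i}$. Any $s-1$ of these characters are independent, so
\[
a_1^{-2}\in K_{a_1a_2}\cap K_{a_1a_3\cdots a_s}.
\]
The element $k$ of Eq.~\eqref{star} then has $\lambda_1(k)=-1$ and $\lambda_i(k)=1$ for $i\ge2$, which contradicts the relation.

Since $O_2(G)=C_P(M)$, independence gives $P/O_2(G)\cong\{\pm1\}^\Lambda$. Hence $G/O_2(G)\cong M_0\times\prod_{\lambda\in\Lambda}{\rm Dih}(M_\lambda)$, which proves Theorem 2.

\section{Appendix E}
\subsection{Proof of the classification}\label{app:class}

In Theorem 3, (i) trivially implies (ii), and (iii) implies (i) by Theorem 1. It remains to show that a rigid group with $Z(G)\cap G'$ cyclic is standard. We keep the notation $G=M\rtimes P$ and $\Lambda$.

Applying the projection $G\to P$ to Eq.~\eqref{star} shows that $P$ is rigid. Since $P'$ centralises $M$, the group $Z(P)\cap P'$ lies in $Z(G)\cap G'$ and is cyclic. If $P$ is non-abelian, let $z$ be the unique involution in $Z(P)\cap P'$. Every non-trivial normal subgroup of $P$ inside $P'$ then contains $z$.

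\subsubsection{The Sylow $2$-subgroup is basic}

In this step we work inside $P$, which we may assume to be non-abelian. Let $B$ be a maximal abelian normal subgroup. By (d), $P/B$ is elementary abelian, and it acts faithfully on $B$. For $g\notin B$, the set $\{[g,b]:b\in B\}$ is a non-trivial normal subgroup of $P$. Hence
\begin{equation}\label{zK}
z\in K_g\qquad\text{for all }g\notin B.
\end{equation}

We show that every $g\notin B$ inverts $[B,P]$. For $h\in P$, the set $\{[b^gb,h]:b\in B\}$ is a normal subgroup of $P$ inside $P'$. Suppose that it is non-trivial. Then $z\in K_w$ for some $w=b^gb$, and Eqs.~\eqref{star} and \eqref{zK} give $k$ with $g^k=gz$ and $w^k=wz$. The element $y=gb$ has $y^2=g^2w$, so $(y^2)^k=y^2z$. But $z\in K_y$ by Eq.~\eqref{zK}, contrary to (a). Therefore $[b,h]^g[b,h]=[b^gb,h]=1$, as claimed.

If $|P:B|=2$, then $P$ is basic. Otherwise there are $g,g'$ such that $g$, $g'$ and $gg'$ all lie outside $B$. All three invert $[B,P]$, so this subgroup has exponent two and is central. Thus $[B,P]=\langle z\rangle$.

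For $x\in B$ we now have $[x^2,h]=[x,h]^2=1$. For $x\notin B$ we have $x^2\in B$ and hence $K_{x^2}\subseteq\{1,z\}$, so Eq.~\eqref{zK} and (a) give $K_{x^2}=\{1\}$. All squares are therefore central. It follows that $P'$ is central of exponent two, so $P'=\langle z\rangle$ and $P$ is again basic.

\subsubsection{How $P$ acts on $M$}

Let $\langle\Lambda\rangle$ be the group of characters generated by $\Lambda$, and let $\mathcal L$ be the subgroup of those that are trivial on $Z(P)$. We claim that \emph{every non-trivial $\lambda\in\mathcal L$ belongs to $\Lambda$ and has abelian kernel in $P$}. If $P$ is abelian there is nothing to prove, so assume that it is not. As before, $a_i$ denotes a non-trivial element of $M_{\lambda_i}$.

We begin with an auxiliary statement.
\begin{itemize}
\item[(3)] \emph{Suppose that $x\in P$ has the $P$-conjugacy class $\{x,xz\}$, and that $\lambda\in\langle\Lambda\rangle$ has kernel $C_P(x)$ in $P$. Then $\lambda\in\Lambda$.}
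\end{itemize}
Suppose instead that $\lambda=\lambda_1\cdots\lambda_s$ with $s\ge2$ distinct factors from $\Lambda$. Put $a=a_1$ and $b=a_2\cdots a_s$. By independence, each of $a$ and $b$ is centralised by an element of $P$ on which $\lambda=-1$. So $z\in K_{xa}\cap K_{xb}$. The resulting element $k$ centralises $xab^{-1}x^{-1}$, which has a non-trivial component in every $M_{\lambda_i}$. Hence $\lambda(k)=1$. Modulo $M$, however, $x^k=xz$, which means that $\lambda(k)=-1$. This proves (3).

\emph{The case $|P'|=2$.} The commutator is a non-degenerate alternating form on $P/Z(P)$. Every non-trivial $\lambda\in\mathcal L$ therefore has kernel $C_P(x)$ for some $x$, and lies in $\Lambda$ by (3). Suppose that $[w,g]=z$ for some $w,g$ in this kernel, and take $1\ne a\in M_\lambda$. Then $z\in K_{wa}\cap K_x$. The resulting $k$ has $\lambda(k)=-1$ and centralises $wax^{-1}$. But $w$ and $x$ commute with $a$, so the odd part of $wax^{-1}$ is $a$, and $\lambda(k)=1$. This contradiction shows that the kernel is abelian.

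\emph{The case $|P'|>2$.} Now $P$ has an abelian subgroup $B=\ker\mu$ of index two, and $Z(P)\le B$. Elements outside $B$ invert $P'$, so all involutions of $P'$ are central. Hence $P'$ is cyclic and contains an element $x$ of order four. This element centralises $M$, has class $\{x,xz\}$ and satisfies $C_P(x)=B$. By (3), if $\mu\in\langle\Lambda\rangle$ then $\mu\in\Lambda$. It therefore suffices to show that $\mathcal L\subseteq\{1,\mu\}$.

Let $\lambda=\lambda_1\cdots\lambda_s\in\mathcal L$, with distinct factors from $\Lambda$. If $\mu$ is one of the factors we remove it, which keeps $\lambda$ in $\mathcal L$. Then $\mu,\lambda_1,\dots,\lambda_s$ are independent. Some element of $P\setminus B$ thus centralises $a=a_1\cdots a_s$, and so $z\in K_{xa}$. For any $w\in P\setminus B$ we also have $[w,x]=z$. Equation~\eqref{star} gives $k$ with $w^k=wz$ and $(xa)^k=xaz$.

Comparing $2$-parts and odd parts in the last equality gives $\mu(k)=-1$ and $\lambda(k)=1$. The projection $k_0\in P$ of $k$ satisfies $w^{k_0}=w^x$, so
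\[
k_0x^{-1}\in C_P(w)\setminus B=wZ(P).
\]
Hence $\lambda(w)=1$. Since $P\setminus B$ generates $P$, we obtain $\lambda=1$. This proves the claim.

\subsubsection{Assembling the factors}

Since $\Lambda$ is independent, the claim shows that $\mathcal L$ is either trivial or equal to $\{1,\nu\}$ with $\nu\in\Lambda$. The characters in $\Lambda'=\Lambda\setminus\mathcal L$ thus remain independent on $Z(P)$. For each $\lambda\in\Lambda'$, choose $t_\lambda\in Z(P)$ on which $\lambda$ equals $-1$ and every other member of $\Lambda$ equals $1$. Let $P_0$ be the common kernel of $\Lambda'$ in $P$, and put
\[
G_\lambda=M_\lambda\langle t_\lambda\rangle\quad(\lambda\in\Lambda'),\qquad G_0=M_0M_\nu P_0,
\]
where $M_\nu$ is omitted if $\mathcal L$ is trivial.

These subgroups commute with one another and generate $G$. Their commutator subgroups are $G_\lambda'=M_\lambda$ and $G_0'\le M_\nu P'$, so they form a direct product. Each $G_\lambda$ has the abelian subgroup $M_\lambda\langle t_\lambda^2\rangle$ of index two. If $\mathcal L$ is trivial, then $G_0=M_0\times P_0$ is basic because $P$ is. Otherwise the claim shows that $G_0\cap\ker\nu$ is an abelian subgroup of index two in $G_0$. Hence $G$ is standard, which completes the proof of Theorem 3.

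\end{appendix}

\end{document}
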